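\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Exponentiation and Classification\\ of Universal Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

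\begin{abstract}
A notion of non-commutative independence for $d$ linear functionals and $m$ faces is given by a unital, associative universal product. We prove an analogue of Lie's third theorem for these products, which solves a problem of S.~Manzel and M.~Sch\"urmann. The bilinear part of a product satisfies three explicit quadratic identities, every solution of these identities can be exponentiated, and we determine all products to which it leads. For $m=1$ there is exactly one. No positivity, symmetry or normalization is assumed. For $m=1$ and every $d$ we then list all products whose mixed moments of length two define a semisimple algebra. They are the direct sums of five types, among them matrix-valued tensor products and new twisted forms of the conditionally free, conditionally monotone and indented products. Without a hypothesis of this kind finitely many parameters do not suffice: already for $d=m=1$ there is an infinite-dimensional family of products.
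\end{abstract}

\section{Preliminaries}\label{pre}

Algebras are complex and associative. They need not have a unit, and homomorphisms need not preserve units. We write $[n]=\{1,\dots,n\}$, fix $d,m\in\mathbb N$ and put $W=\C^d$. An \emph{$m$-faced algebra} is a free product $A=A^{(1)}\sqcup\dots\sqcup A^{(m)}$ of algebras. Homomorphisms respect the faces, and $A_1\sqcup A_2$ has the faces $A_1^{(k)}\sqcup A_2^{(k)}$. A \emph{functional} on $A$ is a linear map $\ph:A\to W$, that is, a $d$-tuple of scalar linear functionals.

A \emph{coloured set} is a finite set $I$ with a map $I\to[m]$. Its elements are called \emph{legs}. A \emph{word} on $I$ is an arrangement of all legs in a row. It is \emph{reduced} if neighbouring legs have different colours. For $I\ne\emptyset$ let $\g(I)$ be the space of all maps $u\mapsto x_u$ from the words on $I$ to $W$, and put $\g(\emptyset)=0$. We denote by $w[\ell]$ the element which has the value $w$ at the word $\ell$ and vanishes elsewhere, and we call $w$ its \emph{label} and $\ell$ its \emph{list}. The arguments of a multilinear operation always have disjoint sets of legs. All operations are required to commute with colour-preserving bijections.

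A \emph{link} is an ordered pair $p=(i,j)$ of distinct legs of the same colour. The set $I/p$ is obtained by merging $i$ and $j$ into one leg of this colour. Words on $I/p$ are the same as words on $I$ which \emph{contain} $p$, in the sense that $j$ immediately follows $i$. Restriction to these words defines the \emph{contraction}
\[
\pd_p:\g(I)\to\g(I/p).
\]
Two distinct links are \emph{compatible} if some word contains both. In this case each is a link in the quotient by the other, and $\pd_p\pd_q=\pd_q\pd_p$. A link \emph{lies in} $x$ if both its legs are legs of $x$. It \emph{joins} $x$ and $y$ if it has one leg in each, in either order. We say that $x$ \emph{touches} $y$ in a word $u$ if $u$ contains a link which joins them.

Put
\[
S(I)=\bigoplus_{\pi}\ \bigotimes_{B\in\pi}\g(B),\qquad S(\emptyset)=\C,
\]
where $\pi$ runs through the partitions of $I$. Elementary tensors are written $x_1\vee\dots\vee x_k$. Let $S_k(I)$ be the part with $k$ factors and $\pr$ the projection onto $S_1=\g$. The coproduct $\Delta_{K,L}:S(K\sqcup L)\to S(K)\otimes S(L)$ distributes the factors over $K$ and $L$; it is zero if a factor has legs in both. We extend $\pd_p$ to $S$ by letting it act on the factor in which $p$ lies, and as zero if $p$ joins two factors. Compatible contractions still commute, $\pr\pd_p=\pd_p\pr$, and
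\begin{equation}\label{cod}
\Delta_{K/p,L}\,\pd_p=(\pd_p\otimes\id)\,\Delta_{K,L}\qquad\text{if $p$ lies in $K$}.
\end{equation}

Algebras, coalgebras and Lie algebras whose operations are indexed by disjoint unions of finite sets are called \emph{twisted}; they are the corresponding objects in the category of species. Colours are included by taking the direct sum over all colourings of a set. We use three standard facts; see \cite{AM13,Joy86,Sto93}.
\begin{itemize}
\item[(F1)] Let $C$ be a cocommutative twisted coalgebra with $C(\emptyset)=\C$. For linear maps $\mu:C(I)\to\g(I)$ there is a unique coalgebra map $\hat\mu:C\to S$ with $\pr\hat\mu=\mu$. It is $\hat\mu=\sum_\pi(\bigvee_{B\in\pi}\mu)\Delta_\pi$, with $\Delta_\pi$ the iterated coproduct.
\item[(F2)] (Poincar\'e--Birkhoff--Witt.) Let $\g$ carry a twisted Lie bracket, with enveloping algebra $U$. Then $\sym(x_1\vee\dots\vee x_k)=\frac1{k!}\sum_\sigma x_{\sigma(1)}\cdots x_{\sigma(k)}$ is an isomorphism of coalgebras $S\to U$. If an order of the blocks is chosen for each partition of $I$, the ordered products also define a linear isomorphism $S(I)\to U(I)$.
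\item[(F3)] (Cartier--Milnor--Moore.) A cocommutative twisted bialgebra $H$ with $H(\emptyset)=\C$ is the enveloping algebra of its Lie algebra of primitive elements.
\end{itemize}

\section{Introduction}

An independence in non-commutative probability is a rule which computes mixed moments from marginal moments. If the rule is functorial, associative and has the correct marginals, it is called a unital, associative universal product, or \emph{u.a.u.-product}. For one scalar functional the work of R.~Speicher \cite{Spe97}, A.~Ben Ghorbal and M.~Sch\"urmann \cite{BGS02} and N.~Muraki \cite{Mur02,Mur03} led to the five normalized products: tensor, free, Boolean, monotone and anti-monotone. M.~Gerhold and S.~Lachs \cite{GL15} removed the normalization, apart from degenerate cases, and found a two-parameter deformation of the Boolean product.

S.~Manzel and M.~Sch\"urmann \cite{MS17} introduced u.a.u.-products for $d$ functionals and $m$ faces. This framework contains the conditionally free product \cite{BLS96}, the conditionally monotone and indented products of T.~Hasebe \cite{Has11,Has10}, and the bi-free product of D.~Voiculescu \cite{Voi14}. They attached cumulants and cumulant Lie algebras to every product and showed that these infinitesimal data determine it. Two problems were left open. Which infinitesimal data can be exponentiated to a product? And what are all the products?

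Later work on classification has concentrated on positive products with $d=1$ and two faces \cite{Var21,GHU23,GV24}. Closest to the present paper is a theorem of M.~Gerhold and P.~Var\v{s}o \cite{GV24}. They reconstruct a symmetric multi-faced product from weights on partitions which satisfy conditions derived from positivity, and they ask for a non-symmetric version. We return to the purely algebraic setting of \cite{MS17}.

We explain our results. The part of $\ph_1\odot\ph_2$ which is linear in $\ph_1$ and in $\ph_2$ is a bilinear operation $\om$ on $\g$, the \emph{pairing} of the product. Its antisymmetric part gives the bracket of the cumulant Lie algebras, and its symmetric part gives the quadratic term of the moment-cumulant formula. Theorem~\ref{lie} says that a pairing comes from a u.a.u.-product if and only if it satisfies the Jacobi identity and two further quadratic identities. It also says that the higher terms of the moment-cumulant formula may be chosen freely on reduced words, and that these choices determine the product. This solves the first problem for all $d$ and $m$. For $m=1$ there are no choices, and products correspond bijectively to solutions of the identities.

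The second problem thereby becomes the problem of solving quadratic equations. For $m=1$ the formula
\[
(\ph_1\odot\ph_2)(a_1a_2)=\ph_1(a_1)\,\ph_2(a_2),\qquad a_i\in A_i,
\]
defines a multiplication on $W$. We call $W$ with this multiplication the \emph{order-two algebra} of the product. Muraki's normalization makes it $\C^d$ with the componentwise multiplication. Theorem~\ref{main} lists all products whose order-two algebra is semisimple. In particular it extends Muraki's classification to any number of functionals, and the list contains products which have no counterpart for $d=1$. If the order-two algebra merely has a unit, Theorem~\ref{unital} describes all products which respect the order of the variables in moments of length at most four.

As for Lie algebras, the opposite extreme behaves very differently. Theorem~\ref{wild} gives, for $d=m=1$, an infinite-dimensional family of products with vanishing mixed moments of length two. They are non-degenerate in the sense of \cite{MS17}, and they lie outside the five families recalled there.

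We do not give explicit lists for $m\ge2$, or for the remaining non-semisimple order-two algebras. In those cases Theorem~\ref{lie} is the description we obtain.

Two published results on universal products enter the proofs: the coefficient formula of \cite{MS17} and Muraki's theorem \cite{Mur03}. Lemma~\ref{bialg} is a multilinear dual form of the Lachs functor \cite{Lac15,MS17}, together with a converse. For related Hopf algebraic treatments of the classical five products see \cite{FM15,CEP22}. The method of splitting a block and regrouping by associativity goes back to \cite{Spe97,Mur02} and is used systematically in \cite{GV24}.

Section~\ref{up} translates products into twisted bialgebras, and Section~\ref{exp} contains the exponentiation theorem. Sections~\ref{low} and~\ref{right} analyse the identities for one face. The semisimple case is settled in Section~\ref{ss}, and Section~\ref{deg} constructs the infinite-dimensional family.

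\section{Universal products}\label{up}

A \emph{u.a.u.-product} assigns to functionals $\ph_1,\ph_2$ on $m$-faced algebras $A_1,A_2$ a functional $\ph_1\odot\ph_2$ on $A_1\sqcup A_2$ such that
\begin{gather*}
(\ph_1\odot\ph_2)|_{A_i}=\ph_i,\qquad
(\ph_1\odot\ph_2)\odot\ph_3=\ph_1\odot(\ph_2\odot\ph_3),\\
(\ph_1\circ j_1)\odot(\ph_2\circ j_2)=(\ph_1\odot\ph_2)\circ(j_1\sqcup j_2)
\end{gather*}
for all homomorphisms $j_i:B_i\to A_i$. If $W=W_1\oplus W_2$, products with values in $W_1$ and in $W_2$ have an obvious \emph{direct sum}. We quote the coefficient formula.

\begin{proposition}[{\cite[Theorem 4.2]{MS17}}]\label{coeff}
Let $c_1,\dots,c_n$ be elements of the algebras $A_i^{(k)}$, with neighbours in different ones. Then each component of $(\ph_1\odot\ph_2)(c_1\cdots c_n)$ is a linear combination of products of numbers $\ph_i^{(l)}(c_{j_1}\cdots c_{j_s})$, with $c_{j_1},\dots,c_{j_s}\in A_i$ in some order, such that each of $c_1,\dots,c_n$ occurs exactly once in every product. The coefficients depend only on $\odot$ and on the sequence of the pairs $(i,k)$.
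\end{proposition}

Let $a=(a_i)_{i\in I}$ be a family in $A$, with $a_i$ in the face given by the colour of $i$. For a word $u$ let $a_u$ be the corresponding product in $A$. Define $\ph[a]\in\g(I)$ and $E_\ph[a]\in S(I)$ by
\[
\ph[a]_u=\ph(a_u),\qquad E_\ph[a]=\sum_\pi\bigvee_{B\in\pi}\ph[a|_B].
\]
If $a/p$ denotes the family with the entry $a_ia_j$ at the merged leg of $p=(i,j)$, then
\begin{equation}\label{E}
\Delta_{K,L}E_\ph[a]=E_\ph[a|_K]\otimes E_\ph[a|_L],\qquad \pd_pE_\ph[a]=E_\ph[a/p].
\end{equation}
The elements $E_\ph[a]$ span $S(I)$. Indeed, if the $a_i$ are free generators of $A$, the $\ph[a|_B]$ are independent variables, and different partitions have different multidegrees in them.

\begin{lemma}\label{bialg}
The formula
\begin{equation}\label{EE}
E_{\ph_1\odot\ph_2}[a,b]=E_{\ph_1}[a]\,E_{\ph_2}[b],
\end{equation}
for families $a$ in $A_1$ and $b$ in $A_2$, defines a bijection between u.a.u.-products and those multiplications which make the coalgebra $S$ a twisted bialgebra and satisfy
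\begin{equation}\label{loc}
\pd_p(st)=\begin{cases}(\pd_ps)\,t&\text{if $p$ lies in $s$,}\\ s\,(\pd_pt)&\text{if $p$ lies in $t$.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\odot$ be given. After multiplying neighbours from the same algebra $A_i^{(k)}$, Proposition~\ref{coeff} applies to every word. So there are linear maps $\beta:S(I)\otimes S(J)\to\g(I\sqcup J)$ with
\[
(\ph_1\odot\ph_2)[a,b]=\beta(E_{\ph_1}[a]\otimes E_{\ph_2}[b]).
\]
Take the coalgebra map $\hat\beta$ of (F1) as the multiplication. By \eqref{E} it satisfies \eqref{EE}, and it is the only one that does, since the $E_\ph[a]$ span. On these spanning elements associativity, the unit law and \eqref{loc} follow from \eqref{E}, \eqref{EE} and the axioms for $\odot$.

Conversely, let a multiplication be given. The expression $\pr(E_{\ph_1}[a]E_{\ph_2}[b])_u$ is linear in each entry of $a$ and $b$. Its values on the words in which neighbours belong to different algebras $A_i^{(k)}$ therefore define a functional $\ph_1\odot\ph_2$ on the free product. By \eqref{E} and \eqref{loc} the same expression gives its value on every word. Since the multiplication is a coalgebra map, \eqref{EE} follows. Functoriality is clear, and the other two axioms follow from the unit law and associativity in $S$.
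\end{proof}

A \emph{pairing} is a family of bilinear maps $\om:\g(I)\times\g(J)\to\g(I\sqcup J)$ with
\begin{equation}\label{nat}
\pd_p\,\om(x,y)=\begin{cases}\om(\pd_px,y)&\text{if $p$ lies in $x$,}\\ \om(x,\pd_py)&\text{if $p$ lies in $y$.}\end{cases}
\end{equation}
We put $[x,y]=\om(x,y)-\om(y,x)$. The pairing \emph{of a u.a.u.-product} is $\om(x,y)=\pr(xy)$, computed in the bialgebra of Lemma~\ref{bialg}. Thus $\om(\ph_1[a],\ph_2[b])$ is the part of $(\ph_1\odot\ph_2)[a,b]$ which is linear in both functionals. Since $xy-yx$ is primitive, it equals $[x,y]$.

\begin{remark}\label{cum}
Let $A$ be the $m$-fold free product of a tensor algebra with itself, and let the $a_i$ be generators. By \eqref{EE} the additive convolution of \cite{MS17} is
\[
E_{\ph_1\star\ph_2}[a]=\sum_{I=K\sqcup L}E_{\ph_1}[a|_K]\,E_{\ph_2}[a|_L].
\]
Hence the bracket of the cumulant Lie algebra and the inverse of the cumulant mapping are
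\[
[\kappa_1,\kappa_2]_\odot[a]=\sum_{I=K\sqcup L}\bigl[\kappa_1[a|_K],\kappa_2[a|_L]\bigr],
\qquad(\exp_\odot\kappa)[a]=\pr\sym E_\kappa[a].
\]
So $\om$ carries the same information as the bracket and the quadratic term of $\exp_\odot$.
\end{remark}

\section{The exponentiation theorem}\label{exp}

We call a pairing \emph{admissible} if for all $x,y,z$ and all words $u$ on their legs
\begin{itemize}
\item[(P1)] $[z,[x,y]]=[[z,x],y]+[x,[z,y]]$;
\item[(P2)] $\om(\om(x,y),z)_u=\om(x,\om(y,z))_u$ if $y$ touches both $x$ and $z$ in $u$;
\item[(P3)] $[z,\om(x,y)]_u=\om([z,x],y)_u+\om(x,[z,y])_u$ if $x$ touches $y$ in $u$.
\end{itemize}

\begin{lemma}\label{triple}
Let $\om$ be the pairing of a u.a.u.-product and put $\la x,y,z\ra=\pr(xyz)$. Then
\begin{itemize}
\item[\rm(T1)] $\la x,y,z\ra_u=\om(\om(x,y),z)_u$ if $x$ touches $y$ in $u$;
\item[\rm(T2)] $\la x,y,z\ra_u=\om(x,\om(y,z))_u$ if $y$ touches $z$ in $u$;
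\item[\rm(T3)] $\la x,y,z\ra-\la y,x,z\ra=\om([x,y],z)$ and $\la x,y,z\ra-\la x,z,y\ra=\om(x,[y,z])$.
\end{itemize}
Any pairing for which there are trilinear maps with {\rm(T1)--(T3)} satisfies {\rm(P2)} and {\rm(P3)}. In particular, $\om$ is admissible.
\end{lemma}

\begin{proof}
Let $p$ join $x$ and $y$. If $K$ contains $p$ and $L\ne\emptyset$, then $\Delta_{K,L}(xy)=0$. By \eqref{cod} the element $\pd_p(xy)$ is therefore primitive, so that
\begin{equation}\label{join}
\pd_p(xy)=\pd_p\,\om(x,y)\qquad\text{if $p$ joins $x$ and $y$.}
\end{equation}
With \eqref{loc} and \eqref{nat} this gives $\pd_p\pr(xyz)=\pd_p\om(\om(x,y),z)$, which is (T1). The proof of (T2) is the same. (T3) and (P1) hold because the bracket is the commutator.

(P2) is immediate from (T1) and (T2). By (T3),
\[
\la z,x,y\ra-\la x,y,z\ra=\om([z,x],y)+\om(x,[z,y]).
\]
If $x$ touches $y$ in $u$, the left side has the value $[z,\om(x,y)]_u$ by (T1) and (T2).
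\end{proof}

The main step towards the converse is the construction of contractions on an enveloping algebra.

\begin{lemma}\label{env}
Let $\om$ be admissible and let $U$ be the enveloping algebra of $(\g,[\,,\,])$. Then the contractions of $\g$ have unique extensions $\pd_p:U(I)\to U(I/p)$ which satisfy \eqref{loc} and \eqref{join}. These extensions satisfy \eqref{cod}, and they commute for compatible links.
\end{lemma}

\begin{proof}
Fix $p=(i,j)$. For $x,y$ joined by $p$ write $x\bullet y=\pd_p\om(x,y)$. By (F2), $U(I)$ is the direct sum of the tensor product spaces of elements
\[
s\,x\ \text{ with $p$ lying in $x$},\qquad s\,x\,y\ \text{ with $i$ a leg of $x$ and $j$ a leg of $y$},
\]
where $s\in U$ and $x,y\in\g$. We must put, and do put,
\[
\pd_p(sx)=s\,\pd_px,\qquad \pd_p(sxy)=s\,(x\bullet y).
\]
This map commutes with left multiplication by elements having no leg in $p$. Since $x\bullet y-y\bullet x=\pd_p[x,y]$, we also have $\pd_p(syx)=s\,(y\bullet x)$, so \eqref{join} holds. Let $z\in\g$ have no leg in $p$. From (P3) and \eqref{nat} we get $[x\bullet y,z]=[x,z]\bullet y+x\bullet[y,z]$. Therefore
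\[
\pd_p(sxyz)=\pd_p\bigl(szxy+s[x,z]y+sx[y,z]\bigr)=sz\,(x\bullet y)+s\,[x\bullet y,z]=s\,(x\bullet y)\,z .
\]
Likewise $\pd_p(sxz)=s(\pd_px)z$ if $p$ lies in $x$, by \eqref{nat}. This proves \eqref{loc}.

We check \eqref{cod} on $sxy$. Both sides vanish unless $K$ contains all legs of $x$ and $y$, because $x$, $y$ and $x\bullet y$ are primitive. In the remaining case both sides are obtained from the coproduct of $s$ by multiplying its first tensor factor on the right by $x\bullet y$. The case $sx$ is the same.

Let $p,q$ be compatible. By (F2) and \eqref{loc} it suffices to prove $\pd_p\pd_q=\pd_q\pd_p$ on products $x_1\cdots x_r$ in which each factor has a leg in $p$ or in $q$, and we may choose the order of the factors. If no factor meets both links, we put those which meet $p$ first, and the claim follows from \eqref{loc}. Otherwise $r\le3$. The case $r=1$ takes place in $\g$. For $r=2$ at least one link joins the two factors, and both composites equal $\pd_p\pd_q\om(x_1,x_2)$. For $r=3$ we order the factors so that $p$ joins $x_1,x_2$ and $q$ joins $x_2,x_3$. The two composites are then
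\[
\pd_q\pd_p\,\om(\om(x_1,x_2),x_3)\qquad\text{and}\qquad\pd_p\pd_q\,\om(x_1,\om(x_2,x_3)),
\]
and they agree by (P2).
\end{proof}

Call a colouring $f$ of $[n]$ reduced if the word $12\dots n$ is reduced. For a u.a.u.-product and such an $f$ define
\[
\theta_f:\bigoplus_{k\ge3}S_k([n],f)\to W,\qquad \theta_f(s)=(\pr\sym s)_{12\dots n}.
\]
By Remark~\ref{cum} these are the terms of degree at least three in the moment-cumulant formula for a reduced word.

\begin{theorem}\label{lie}
Let $d$ and $m$ be arbitrary. The map $\odot\mapsto(\om,(\theta_f)_f)$ is a bijection from the u.a.u.-products onto the pairs which consist of an admissible pairing and an arbitrary family of linear maps $\theta_f$, indexed by the reduced colourings.
\end{theorem}

\begin{proof}
Let $\om$ be admissible, let the $\theta_f$ be given, and let $U$ be as in Lemma~\ref{env}. For a reduced colouring $f$, (F2) allows us to define $\mu_f:U([n],f)\to W$ by
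\[
\mu_f(x)=x_{12\dots n},\qquad
\mu_f(\sym(x\vee y))=\tfrac12\bigl(\om(x,y)+\om(y,x)\bigr)_{12\dots n},
\]
and by $\mu_f\circ\sym=\theta_f$ on $S_k$, $k\ge3$. Then $\mu_f(xy)=\om(x,y)_{12\dots n}$.

For an arbitrary word $u$ on $I$ let $\pd^u$ be the composite of the contractions along all links contained in $u$. By Lemma~\ref{env} their order is irrelevant. The contracted word is reduced, and it identifies its set of legs with some $([n],f)$. Define $\mu:U(I)\to\g(I)$ by
\begin{equation}\label{mu}
\mu(s)_u=\mu_f(\pd^us).
\end{equation}
By construction $\mu\pd_p=\pd_p\mu$, and $\mu$ is the identity on $\g$. Moreover $\mu(xy)=\om(x,y)$. At a word in which $x$ touches $y$ this follows from \eqref{join}. At any other word all contractions take place inside $x$ or inside $y$, and \eqref{loc} and \eqref{nat} reduce the claim to the formula for $\mu_f(xy)$.

The coalgebra map $\hat\mu:U\to S$ is bijective, since $\hat\mu\circ\sym$ differs from the identity by terms with fewer factors. By (F1) and \eqref{cod} it commutes with all contractions. Transport the multiplication of $U$ to $S$ by $\hat\mu$. It satisfies \eqref{loc}, so Lemma~\ref{bialg} yields a u.a.u.-product. As $\pr\hat\mu=\mu$, this product has the prescribed $\om$ and $\theta_f$.

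Conversely, let $\odot$ be any product with these data. By (F3) the identity of $\g$ extends to an isomorphism of bialgebras $\iota:U\to S$. By \eqref{loc}, \eqref{join} and the uniqueness in Lemma~\ref{env}, $\iota$ commutes with the contractions. So does $\pr\iota$, which agrees with $\mu$ on reduced words by the definition of $\om$ and $\theta_f$. Hence $\pr\iota=\mu$, and $\iota=\hat\mu$ by (F1). The multiplication of $S$, and with it $\odot$, is thus determined.
\end{proof}

\begin{corollary}\label{one}
For $m=1$ the map $\odot\mapsto\om$ is a bijection from the u.a.u.-products onto the pairings which satisfy {\rm(P2)} and {\rm(P3)}. The product is symmetric if and only if its pairing is.
\end{corollary}

\begin{proof}
Only words of length one are reduced, so there are no maps $\theta_f$ to choose. In every word two of $x,y,z$ touch. As the Jacobi expression is alternating, we may assume that these are $x$ and $y$. Subtracting (P3) for $(y,x)$ from (P3) for $(x,y)$ gives (P1) at this word. Finally, $U$ is commutative if and only if the bracket vanishes.
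\end{proof}

\section{Coefficients of low order}\label{low}

From now on $m=1$, and $\om$ is an admissible pairing. We think of the order of the arguments as time: in $\om(x,y)$ the element $x$ is \emph{earlier} and $y$ is \emph{later}.

A word $u$ on the legs of $x$ and $y$ splits into maximal runs of legs of the same element. Their number is the \emph{order} of $u$, and their pattern, such as $xyx$ or $yxyx$, is its \emph{type}. By \eqref{nat} each run can be contracted to one leg. So $\om$ is determined by its \emph{coefficients}
\[
\Om(w,v)=\om(w[\ell],v[\ell'])_u,
\]
where the legs of $\ell$ and $\ell'$ alternate in $u$. A list is \emph{right-ordered} if it is a subword of $u$. A coefficient is right-ordered if both lists are, and \emph{wrong-ordered} otherwise. The pairing is \emph{right-ordered} (up to order $n$) if all wrong-ordered coefficients (of order at most $n$) vanish.

We identify elements with a single leg with their labels. If $a$ has the leg $i$ and $b$ has the leg $j$, put
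\[
ab=\om(a,b)_{ij},\qquad a\circ b=\om(b,a)_{ij}.
\]
Both multiplications are associative by (P2). The first is that of the order-two algebra, and statements about the algebra $W$ always refer to it. The second describes $(\ph_1\odot\ph_2)(a_2a_1)=\ph_2(a_2)\circ\ph_1(a_1)$. For $x$ with legs $1,2$ and $a$ with the leg $k$, the coefficients of order three are given by
\[
\om(x,a)_{1k2}=N^+(a)x_{12}+M^+(a)x_{21},\qquad
\om(a,x)_{1k2}=N^-(a)x_{12}+M^-(a)x_{21},
\]
with linear maps $N^\pm,M^\pm:W\to\operatorname{End}(W)$.

Reversing both time and all words transforms $\om$ into another admissible pairing. This \emph{mirror symmetry} replaces the two multiplications by their opposites and exchanges $+$ with $-$. It preserves the types $xyxy$ and $yxyx$ and exchanges the roles of $\ell$ and $\ell'$.

\begin{lemma}\label{nu}
Suppose that $W$ has a unit and that $M^\pm=0$. Then there are endomorphisms $\nu^\pm$ of the algebra $W$ such that
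\begin{gather*}
N^+(a)w=w\,\nu^+(a),\qquad N^-(a)w=\nu^-(a)\,w,\\
\nu^\pm(\nu^\pm(a))=\nu^\pm(a),\qquad \nu^\pm(a\circ b)=\nu^\pm(ba).
\end{gather*}
\end{lemma}

\begin{proof}
Let $a,b$ have the legs $k,l$. We apply (P2). The triple $(a,w[12],b)$ at the word $k1l2$ gives $N^+(b)(aw)=aN^+(b)w$, so we put $\nu^+(b)=N^+(b)1$. The triple $(w[12],a,b)$ at $1kl2$ and at $1lk2$ gives $N^+(ab)=N^+(b)N^+(a)=N^+(b\circ a)$. The triple $(1[12],1[34],a)$ at $13k42$ gives $\nu^+(\nu^+(a))=\nu^+(1)\nu^+(a)=\nu^+(a)$. The remaining statements are the mirror images.
\end{proof}

We keep the hypotheses of Lemma~\ref{nu} until the end of this section. A gap of a word is at one of three \emph{places}: in front, inside or at the back. Insert the leg of $a$ into a gap of $\ell$ at the place $\sigma$, and contract it with a neighbour. This turns $\om(a,w[\ell])$ into $(a^-_\sigma w)[\ell]$ and $\om(w[\ell],a)$ into $(a^+_\sigma w)[\ell]$, where
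\[
\begin{array}{c|ccc}
\sigma&\text{front}&\text{inside}&\text{back}\\ \hline
a^-_\sigma w&aw&\nu^-(a)w&w\circ a\\
a^+_\sigma w&a\circ w&w\nu^+(a)&wa
\end{array}
\]
Now let $\Om$ be a coefficient of order at least three, and consider a gap of its word $u$, at the place $\rho$. If the gap is next to a leg of $\ell$, let $\sigma$ be the place of the gap of $\ell$ on the same side of this leg. Define $\tau$ in the same way if the gap is next to a leg of $\ell'$. Insert the leg of $a$ into the gap. Then (P2), for the triples $(a,x,y)$, $(x,y,a)$ and $(x,a,y)$, gives
\begin{align}
\Om(a^-_\sigma w,v)&=a^-_\rho\,\Om(w,v),\label{early}\\
\Om(w,a^+_\tau v)&=a^+_\rho\,\Om(w,v),\label{late}\\
\Om(a^+_\sigma w,v)&=\Om(w,a^-_\tau v),\label{mid}
\end{align}
whenever the places which occur are defined. Taking the gap before the first leg of $\ell$ in \eqref{early}, and the gap after the last leg of $\ell'$ in \eqref{late}, we obtain
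\begin{equation}\label{form}
\Om(w,v)=\alpha(w)\,\gamma\,\beta(v),\qquad\gamma=\Om(1,1).
\end{equation}
Here $\alpha=\id$ if $u$ begins with the first leg of $\ell$, and $\alpha=\nu^-$ otherwise. Similarly, $\beta=\id$ if $u$ ends with the last leg of $\ell'$, and $\beta=\nu^+$ otherwise.

\begin{lemma}\label{four}
Let $\Om$ be a coefficient of order four and $\gamma=\Om(1,1)$.

\noindent{\bf(a)} If $\Om$ has type $xyxy$, then
\[
\Om(w,v)=w\gamma v,\qquad \nu^-(a)\,w\gamma v=a\,w\gamma v,\qquad w\gamma v\,\nu^+(a)=w\gamma v\,a .
\]
If $\Om$ is also right-ordered, then $\gamma$ is central.

\noindent{\bf(b)} If $\Om$ has type $yxyx$, then
\[
\Om(w,v)=\nu^-(w)\,\gamma\,\nu^+(v),\qquad \Om(w,v)\circ a=\nu^-(a)\,\Om(w,v).
\]
\end{lemma}

\begin{proof}
(a) Write $u=iji'j'$. If $\ell=i'i$, then $\alpha=\nu^-$, and \eqref{early} at the front of $u$ gives
\[
a\,\Om(w,v)=\Om(\nu^-(a)w,v)=\nu^-(a)\,\Om(w,v).
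\]
In particular $\nu^-(w)\gamma=w\gamma$. The mirror statement holds if $\ell'=j'j$. By \eqref{form} we therefore have $\Om(w,v)=w\gamma v$ in all cases, and we are done if both lists are wrong-ordered.

Let $\ell=i'i$ and $\ell'=jj'$. Equation \eqref{mid} at the gaps $i|j$ and $i'|j'$ gives $a\gamma=\gamma a$ and $\nu^+(a)\gamma=\gamma\nu^-(a)=a\gamma$, which proves the claim. The case $\ell=ii'$, $\ell'=j'j$ is the mirror image. If both lists are right-ordered, \eqref{mid} at the three inner gaps gives
\[
\nu^+(a)\gamma=\gamma a,\qquad\nu^+(a)\gamma=\gamma\nu^-(a),\qquad a\gamma=\gamma\nu^-(a).
\]
So $\gamma$ is central and $\gamma\nu^\pm(a)=\gamma a$.

(b) The first formula is \eqref{form}. For the second use \eqref{early} at the back of $u$. By Lemma~\ref{nu} we have $\nu^-(a^-_\sigma w)=\nu^-(a)\nu^-(w)$ for every $\sigma$.
\end{proof}

\section{Right-ordered products}\label{right}

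\begin{proposition}\label{ro}
If $W$ has a unit and $\om$ is right-ordered up to order four, then $\om$ is right-ordered.
\end{proposition}

\begin{proof}
Let $n\ge5$, assume the claim in orders less than $n$, and let $\Om$ be a coefficient of order $n$. By mirror symmetry we may assume that $x=w[i_1\dots i_k]$ has $k\ge n/2$ legs. Then $3\le k\le n-2$. Split $i_2$ into a link $p=(i',i'')$, and put
\[
x_1=w[i_1i'],\qquad x_2=1[i''i_3\dots i_k].
\]
These elements have $k+1<n$ legs together, so $\pd_p\om(x_1,x_2)=x$. Let $u'$ be $u$ with $i_2$ replaced by $i'i''$. In $u'$ the element $x_2$ touches $x_1$, and it touches $y$ at $i_k$. By (P2),
\begin{equation}\label{split}
\Om(w,v)=\om(x_1,\om(x_2,y))_{u'}.
\end{equation}
The inner pairing involves $n-1$ legs. The outer one is evaluated in order at most five, because $x_1$ has two legs. If this order is less than $n$, the right side vanishes unless the lists of $x_1,x_2,y$ are subwords of $u'$, that is, unless $\Om$ is right-ordered. This settles $n\ge6$. For $n=5$ the outer order is at most four, except when
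\[
u=i_3\,j\,i_1\,j'\,i_2,
\]
where $j,j'$ are the legs of $y$.

In this case we split $i_1$ into $p=(i',i'')$ instead, and put $x_1=w[i''i_2]$, $x_2=1[i'i_3]$. Then
\[
X:=\pd_p\om(x_1,x_2)=\nu^-(w)[i_1i_2i_3]+w'[i_1i_3i_2]
\]
for some $w'\in W$. By (P2), $\om(X,y)_u=\om(x_1,\om(x_2,y))_{u'}$ with $u'=i_3ji'i''j'i_2$. The outer pairing now has order four, so only $\om(x_2,y)_{i_3ji'j'}$ enters, and this is zero. The second summand of $X$ contributes a wrong-ordered coefficient which is not of the exceptional form, and hence vanishes. Thus $\Om(\nu^-(w),v)=0$. By \eqref{form} and Lemma~\ref{nu} this equals $\Om(w,v)$.
\end{proof}

\begin{example}\label{tensor}
Let $T$ be any algebra structure on $W$. On a monomial which involves both $A_1$ and $A_2$ put
\[
(\ph_1\otimes\ph_2)(c_1\cdots c_n)=\ph_1\Bigl(\prod_{c_i\in A_1}c_i\Bigr)\,\ph_2\Bigl(\prod_{c_i\in A_2}c_i\Bigr),
\]
with the inner products taken in the given order. This is a u.a.u.-product, the \emph{tensor product with values in $T$}. Its pairing is right-ordered, and all its right-ordered coefficients are $\Om(w,v)=wv$. It is not symmetric unless $T$ is commutative. For matrix algebras it is the multiplication rule familiar from finitely correlated states \cite{FNW92}.
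\end{example}

A right-ordered pairing whose coefficients of order at least four vanish is called \emph{non-crossing}.

\begin{proposition}\label{idem}
Let $W$ have a unit and let $\om$ be right-ordered. Then there is a central idempotent $c$ such that $\om$ is the direct sum of the tensor pairing on $cW$ and a non-crossing pairing on $(1-c)W$.
\end{proposition}

\begin{proof}
Let $C$, $C'$ and $G$ be the right-ordered coefficients of types $xyxy$, $yxyx$ and $xyxyx$. Put $c=C(1,1)$ and $c'=C'(1,1)$. By Lemma~\ref{four}, $c$ is central and
\[
C(w,v)=wcv,\qquad c\,\nu^\pm(a)=ca,\qquad C'(w,v)=\nu^-(w)\,c'\,\nu^+(v).
\]
Equation \eqref{split} gives $G(w,v)=C(w,C'(1,v))=wcc'v$. Apply (P2) to $1[12]$, $1[34]$, $1[56]$ at the following words:
\[
\begin{array}{lll}
135426:&C(\nu^+(1),1)=C(1,c),&\text{that is, } c=c^2;\\
135462:&G(\nu^+(1),1)=\nu^+(c),&\text{that is, } cc'=\nu^+(c);\\
153642:&G(\nu^+(1),1)=\nu^+(c'),&\text{that is, } cc'=\nu^+(c');\\
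513642:&C'(\nu^+(1),1)=C'(1,c').&
\end{array}
\]
Multiplying the second equation by $c$ yields $cc'=c$. Hence $\nu^+(c)=\nu^+(c')=c$, and the right side of the last equation is $c'c=c$. For its left side, \eqref{mid} at the second and the first inner gap gives
\[
C'(\nu^+(1),1)=C'(1,\nu^-(1))=C'(1\circ1,1)=c'.
\]
Therefore $c'=c$. By mirror symmetry $\nu^-(c)=c$, and all right-ordered coefficients of orders four and five equal $wcv$. The same holds in every order $n\ge6$, by induction: in the right-ordered case of \eqref{split} the outer pairing has order four or five, and the inner one has order $n-1$ or $n-2$.

It remains to split the orders two and three. We have $\nu^\pm(ca)=c\nu^\pm(a)=ca$, so $\nu^\pm$ is the identity on $cW$ and preserves $(1-c)W$. Lemma~\ref{four}(b) and its mirror image give $(cw)\circ a=acw$ and $a\circ(cw)=cwa$. Finally, $c(a\circ b)=c\,\nu^+(a\circ b)=cba$. So $\circ$ respects the decomposition and is the opposite multiplication on $cW$.
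\end{proof}

A \emph{non-crossing structure} on a unital algebra $W$ consists of a second associative multiplication $\circ$ and two homomorphisms $\nu^\pm$ from $W$ to its centre, subject to the following conditions. With $\delta(a,b)=ab-a\circ b$, and for all signs $\ep,\eta$,
\begin{itemize}
\item[(N1)] $\nu^\ep(\nu^\eta(a)b)=\nu^\eta(a)\,\nu^\ep(b)$;
\item[(N2)] $\delta(ab,w)=a\,\delta(b,w)+\nu^+(b)\,\delta(a,w)$ and $\delta(a,bw)=\delta(a,b)\,w+\nu^-(b)\,\delta(a,w)$;
\item[(N3)] $\nu^\ep(\delta(a,b))=0$ and $\delta(\nu^\ep(w)a,b)=\nu^\ep(w)\,\delta(a,b)=\delta(a,\nu^\ep(w)b)$.
\end{itemize}
It defines the non-crossing pairing whose right-ordered coefficients of types $xy$, $yx$, $xyx$, $yxy$ are
\begin{equation}\label{nc}
wv,\qquad v\circ w,\qquad w\,\nu^+(v),\qquad \nu^-(w)\,v .
\end{equation}

\begin{proposition}\label{ncs}
The admissible non-crossing pairings with a unital order-two algebra are exactly those defined by non-crossing structures.
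\end{proposition}

\begin{proof}
Consider three elements with lists $P,Q,R$ and labels $a,b,w$, in any order of time, and a word $u$ on their legs. Two sets of legs \emph{cross} if their word has order at least four. For a non-crossing pairing, all terms of (T1)--(T3) which involve $\om$ vanish at $u$, unless the three lists are subwords of $u$ and no two of them cross. In that case, after renaming, we are in one of four positions:
\begin{itemize}
\item[(A)] $u=PQR$;
\item[(B)] $Q$ lies inside $P$, and $R$ stands to the right or to the left of $P$;
\item[(C)] $Q$ and $R$ lie inside $P$, and neither lies inside the other;
\item[(D)] $R$ lies inside $Q$, and $Q$ lies inside $P$.
\end{itemize}
Put $\ep(Q,P)=+$ if $Q$ is later than $P$, and $\ep(Q,P)=-$ otherwise. For two lists side by side let $*$ be the first multiplication if the left one is earlier, and $\circ$ otherwise.

Let a non-crossing structure be given. We define the value of $\la\,,\,,\,\ra$ at $u$ to be zero outside the four positions, and
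\[
\begin{array}{ll}
\text{(A)}&(a*b)*w\ \text{ if $P,Q$ are consecutive in time},\quad a*(b*w)\ \text{ if $Q,R$ are};\\
\text{(B)}&\nu^{\ep(Q,P)}(b)\,(a*w)\quad\text{or}\quad\nu^{\ep(Q,P)}(b)\,(w*a),\ \text{ respectively};\\
\text{(C)}&\nu^{\ep(Q,P)}(b)\,\nu^{\ep(R,P)}(w)\,a;\\
\text{(D)}&\nu^{\ep(Q,P)}(b)\,\nu^{\ep(R,Q)}(w)\,a.
\end{array}
\]
In (A) at least one of the two conditions holds. If both do, the formulas agree because both multiplications are associative.

(T1) and (T2) require that this value is obtained by first pairing any two lists which touch and are consecutive in time. There are three cases in which this is not the definition. For $P,Q$ in (B) it follows from centrality and the second part of (N3). For $Q,R$ in (C) it follows from $\nu^\ep(b*w)=\nu^\ep(b)\nu^\ep(w)$, a consequence of the first part of (N3). For $Q,R$ in (D) it is (N1).

(T3) concerns the interchange of two lists which are consecutive in time. If they touch, it follows from (T1) and (T2). If they do not, they are $Q,R$ in (B) or (C), or $P,R$ in (D) or (A). In the first three cases the value does not change, and the bracket term vanishes because the union of the two lists crosses the third. In (A), according as $Q$ is earliest or latest, (T3) reads
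\[
(a\circ b)w-a\circ(bw)=\nu^-(b)\,\delta(a,w),\qquad a(b\circ w)-(ab)\circ w=\nu^+(b)\,\delta(a,w).
\]
These are the two equations (N2). By Lemma~\ref{triple} and Corollary~\ref{one} the pairing is admissible.

Conversely, let $\om$ be admissible and non-crossing. By Lemma~\ref{nu} it has the form \eqref{nc}, and by Corollary~\ref{one} we may use (T1)--(T3). In (B) and in (D) one list touches the other two and crosses their union. By (T3), interchanging these two when they are consecutive in time does not change the value. Hence the two ways of pairing give the same result for every order of time. In (B) this says that $N^\ep(b)$ commutes with left and right multiplications, for both multiplications of $W$. So $\nu^\ep(b)$ is central and the second part of (N3) holds. In (D) we obtain (N1). The first part of (N3) now follows from Lemma~\ref{nu}, and (N2) follows from (A) as above.
\end{proof}

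Corollary~\ref{one} and Propositions~\ref{ro}--\ref{ncs} combine to the following statement.

\begin{theorem}\label{unital}
Let $m=1$. The u.a.u.-products which have a unital order-two algebra and are right-ordered up to order four are exactly the direct sums of
\begin{itemize}
\item the tensor product with values in a unital algebra $T$, and
\item the product defined by a non-crossing structure on a unital algebra $W'$.
\end{itemize}
Either summand may be zero. The decomposition $W=T\oplus W'$ and the structure are determined by the product.
\end{theorem}

\section{The semisimple case}\label{ss}

We show that in the semisimple case the assumption on the order of the variables is automatic.

\begin{lemma}\label{M}
If $W$ is semisimple, then $M^\pm=0$.
\end{lemma}

\begin{proof}
Let $J$ be the span of all $M^+(b)w$. Let $a,b$ have the legs $k,l$. (P2) for $(a,w[21],b)$ at the words $k1l2$ and $1l2k$ gives
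\begin{equation}\label{J}
a\,M^+(b)w=M^+(b)N^-(a)w=(M^+(b)w)\circ a .
\end{equation}
Thus $J$ is a left ideal, and $ah=h\circ a$ for $h\in J$.

Next apply (P2) to $(x,v[43],b)$ at $13l42$, where $x$ has the legs $1,2$. We have $\om(x,v[43])_{1342}=0$ and $\om(x,v[43])_{4213}=N^-(x_{21})v$. With $h=M^+(b)v$ we get
\[
N^+(h)x_{12}+M^+(h)x_{21}=M^+(b)N^-(x_{21})v=x_{21}h .
\]
Hence $N^+(h)=0$ and $M^+(h)w=wh$ for all $h\in J$.

Since $W$ is semisimple, $J=Wh$ for an idempotent $h\in J$. Let $h_k,h_l$ be the elements with label $h$ and the single legs $k,l$. By \eqref{J} we have $h\circ h=h=hh$, so $[h_k,h_l]=0$. Put $x=1[21]$. Then $\la x,h_k,h_l\ra=\la x,h_l,h_k\ra$ by (T3). Evaluate both sides at $1k2l$ by (T1). The left side is $(M^+(h)1)h=h$. The right side is
\[
N^+(h)\,\om(x,h_l)_{12l}+M^+(h)\,\om(x,h_l)_{2l1}=M^+(h)N^+(h)1=0 .
\]
So $h=0$ and $M^+=0$. By mirror symmetry $M^-=0$.
\end{proof}

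We now use Muraki's theorem \cite[Theorem 2.2]{Mur03}: \emph{for $d=m=1$, a u.a.u.-product with}
\begin{equation}\label{normal}
(\ph_1\odot\ph_2)(a_1a_2)=(\ph_1\odot\ph_2)(a_2a_1)=\ph_1(a_1)\ph_2(a_2)
\end{equation}
\emph{is the tensor, free, Boolean, monotone or anti-monotone product.} We only need that the pairings of these five are right-ordered.

\begin{proposition}\label{ssro}
If $W$ is semisimple, then $\om$ is right-ordered.
\end{proposition}

\begin{proof}
By Lemma~\ref{M} the results of Section~\ref{low} apply, and by Proposition~\ref{ro} it remains to treat order four. Let $e$ be a minimal central idempotent of $W$. Call $e$ \emph{half-fixed} if $e\nu^+(a)=ea$ for all $a$, and \emph{fixed} if also $e\nu^-(a)=ea$ for all $a$. If $e$ is half-fixed, Lemma~\ref{nu} gives $e(a\circ b)=eba$. If $e$ is not half-fixed, then $eW\subset\ker\nu^+$, because this ideal contains all $a-\nu^+(a)$ and $eW$ is simple.

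\emph{Step 1. If $e$ is fixed, then $e\Om=0$ for every wrong-ordered coefficient.}
For all places we have $e\,a^+_\sigma w=ewa$ and $e\,a^-_\tau v=eav$. So \eqref{form} and \eqref{mid} show that $e\Om(w,v)=ew\gamma v$, where $e\gamma$ is central, hence a scalar multiple of $e$. This holds in order two as well, with the scalar $1$. The scalars are the coefficients of a pairing $\om_0$ for $d=1$. Apply (P2) and (P3) to elements with values in $\C e$ and multiply by $e$; this shows that $\om_0$ is admissible. By Corollary~\ref{one} it belongs to a u.a.u.-product, which satisfies \eqref{normal}. By Muraki's theorem $\om_0$ is right-ordered.

\emph{Step 2. Wrong-ordered coefficients of type $xyxy$ vanish.}
If $e\Om\ne0$, then $W\gamma W$ contains $e$. By Lemma~\ref{four}(a), $e$ is fixed, and this contradicts Step~1.

\emph{Step 3. Wrong-ordered coefficients of type $yxyx$ take their values in $\ker\nu^+$.}
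Let $e$ be half-fixed, and suppose $e\Om\ne0$. By Lemma~\ref{four}(b),
\[
e\,\nu^-(a)\,\Om(w,v)=e\,(\Om(w,v)\circ a)=e\,a\,\Om(w,v).
\]
In particular $e\nu^-(w)\gamma=ew\gamma$, so $e\Om(w,v)=ew\gamma v$. These values span $eW$, and therefore $e$ is fixed. Again this contradicts Step~1.

\emph{Step 4. These coefficients vanish.}
Let $x=w[21]$ and $y=1[43]$, and let $z$ have label $v$ and either of the lists $56$, $65$. Apply (P2) at $513642$. We have $\om(x,y)_{1342}=0$ and $\om(x,y)_{4213}=\nu^-(w)$. So the left side is $\Om(\nu^-(w),v)=\Om(w,v)$, where $\Om$ is a coefficient of type $yxyx$ whose earlier list is wrong-ordered. Both such coefficients occur, according to the list of $z$. The right side is also of type $yxyx$. By Lemma~\ref{four}(b) it depends linearly on
\[
\nu^+\bigl(\om(y,z)_{5364}\bigr)\qquad\text{and}\qquad\nu^+\bigl(\om(y,z)_{3645}\bigr).
\]
The list of $y$ is wrong-ordered in both words, so these vanish by Steps~2 and~3. Hence $\Om=0$. Coefficients whose later list is wrong-ordered vanish by mirror symmetry.
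\end{proof}

In the following theorem $B$ denotes a semisimple algebra, possibly zero. On $\C\oplus B$ and $\C\oplus\C\oplus B$ we write $\chi_i(a)$ for the $i$-th scalar coordinate of $a$, multiplied by the unit of the whole algebra.

\begin{theorem}\label{main}
Let $m=1$ and let $d$ be arbitrary. The u.a.u.-products with a semisimple order-two algebra are exactly the direct sums of products of the following five types. Type {\rm I} is the tensor product with values in a matrix algebra $M_n(\C)$. The other types are given by the non-crossing structures with
\begin{equation}\label{twist}
a\circ b=ab-(a-\nu^+(a))\,t\,(b-\nu^-(b))
\end{equation}
and the following data:
\[
\begin{array}{llll}
\text{\rm type}&\text{\rm algebra}&(\nu^+,\nu^-)&t\\ \hline
\text{\rm II}&M_n(\C)&(0,0)&\text{any element of }M_n(\C)\\
\text{\rm III}&\C\oplus B&(\chi_1,\chi_1)&\text{any element of }B\\
\text{\rm IV}&\C\oplus B&(\chi_1,0)\text{ or }(0,\chi_1)&\text{any idempotent of }B\\
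\text{\rm V}&\C\oplus\C\oplus B&(\chi_1,\chi_2)&\text{any idempotent of }B
\end{array}
\]
The summands and their data are determined by the product.
\end{theorem}

\begin{proof}
By Proposition~\ref{ssro} and Theorem~\ref{unital} the product is the direct sum of a tensor product, which splits into summands of type~I, and the product of a non-crossing structure on a semisimple algebra. We determine these structures, and write $W$ for the algebra.

Choose $\sum_k g_k\otimes h_k\in W\otimes W$ with $\sum g_kh_k=1$ and $\sum ag_k\otimes h_k=\sum g_k\otimes h_ka$ for all $a$. This is possible since $W$ is a sum of matrix algebras. Put $D(b)=\sum g_k\delta(h_k,b)$ and $t=\sum D(g_k)h_k$. The first equation of (N2) gives $aD(b)=\delta(a,b)+\nu^+(a)D(b)$. The second gives $D(bw)=D(b)w+\nu^-(b)D(w)$, and hence $tb=D(b)+\nu^-(b)t$. Together they give \eqref{twist}.

Conversely, let $\nu^\pm$ be homomorphisms into the centre which satisfy (N1), let $t\in W$, and define $\circ$ by \eqref{twist}. Then (N2) holds identically. (N3) follows from (N1), since $\nu^\ep(a-\nu^\ep(a))=0$ and since $a\mapsto a-\nu^\ep(a)$ commutes with multiplication by $\nu^\eta(w)$. Using (N2) and (N3) we find
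\begin{align}
&(a\circ b)\circ w-a\circ(b\circ w)\nonumber\\
&\qquad=(\nu^-(b)-\nu^+(b))\,\delta(a,w)+\delta(\delta(a,b),w)-\delta(a,\delta(b,w))\nonumber\\
&\qquad=(\nu^+(b)-\nu^-(b))\,(a-\nu^+(a))\,(t^2-t)\,(w-\nu^-(w)).\label{assoc}
\end{align}
So the only remaining condition is that this expression vanishes.

For a minimal central idempotent $e$ we have $e\nu^\pm(a)=\chi_e^\pm(a)e$. Here $\chi^\pm_e$ is zero or a character of $W$, and a character is the coordinate of a one-dimensional summand $\C e'$. Condition (N1) says precisely that
\[
(\chi^+_{e'},\chi^-_{e'})=(\chi^+_e,\chi^-_e)\qquad\text{whenever $\chi^+_e$ or $\chi^-_e$ is the coordinate of $\C e'$.}
\]
Group the simple summands of $W$ according to the pair $(\chi_e^+,\chi_e^-)$. Each group contains the one-dimensional summands which belong to its characters. Therefore $\nu^\pm$, and by \eqref{twist} also $\circ$, respect this decomposition. The group of the pair $(0,0)$ splits further into summands of type~II. Every other group carries the maps $\nu^\pm$ of type III, IV or~V.

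In these three types, on the summand $\C$ which belongs to a character, one of the factors $a-\nu^+(a)$ and $b-\nu^-(b)$ is zero. So we may take $t\in B$, and then $t=\delta(1_B,1_B)$ is determined. In type~II we have $t=\delta(1,1)$. Expression \eqref{assoc} vanishes identically in types II and III. In types IV and V it vanishes if and only if $t^2=t$.
\end{proof}

For arbitrary $d$ a product is called \emph{normal} if \eqref{normal} holds in each component. Then $W=\C^d$ as an algebra and $\delta=0$.

\begin{corollary}
For $m=1$ and every $d$ there are only finitely many normal u.a.u.-products. They are the direct sums of products of types {\rm I--V} with $n=1$, commutative $B$ and $t=0$.
\end{corollary}

\begin{example}
By Theorem~\ref{main} a known product is identified by its order-two algebra and its coefficients of order at most four. For $d=1$, type~I is the tensor product, type~III is the free product, and type~IV gives the monotone and the anti-monotone product, each up to scaling. Type~II is the deformed Boolean product of \cite{GL15}. For $B=\C$ and $t=0$, types III, IV and V are the conditionally free product \cite{BLS96}, the conditionally monotone product \cite{Has11} and its mirror image, and the indented or $\alpha$-free product \cite{Has10}. Conditionally free products with operator values were studied by W.~M{\l}otkowski \cite{Mlo02}.
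\end{example}

\begin{example}
The products of types III--V with $t\ne0$ appear to be new. The smallest one of type~IV has $B=\C$ and $t=1$. If we write its functionals as pairs $(\psi,\ph)$, then $\psi$ follows the monotone product, whereas
\[
\ph(a_1a_2)=\ph_1(a_1)\,\ph_2(a_2),\qquad \ph(a_2a_1)=\psi_2(a_2)\,\ph_1(a_1).
\]
The conditionally free product thus admits a continuous twist, while the conditionally monotone and the indented product each admit exactly one.
\end{example}

\section{Products which vanish in order two}\label{deg}

Let $d=m=1$. Read a word $u$ on the legs of $x$ and $y$ cyclically. It splits into $2n$ maximal runs $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$, where the $\alpha_r$ consist of legs of $x$ and the $\beta_r$ of legs of $y$. Indices are taken modulo $n$, and $\zeta=e^{2\pi i/n}$. For a sequence $\lambda=(\lambda_n)_{n\ge2}$ of complex numbers, and with $\lambda_1=0$, put
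\begin{equation}\label{exotic}
\om_\lambda(x,y)_u=\lambda_n\Bigl(\sum_{r=0}^{n-1}\zeta^{r}\,x_{\alpha_{r+1}\dots\alpha_{r+n}}\Bigr)\Bigl(\sum_{r=0}^{n-1}\zeta^{-r}\,y_{\beta_{r+1}\dots\beta_{r+n}}\Bigr).
\end{equation}

\begin{theorem}\label{wild}
{\bf(a)} For every sequence $\lambda$, $\om_\lambda$ is the pairing of a u.a.u.-product whose mixed moments of length two vanish. Different sequences give different products.

\noindent{\bf(b)} The pairings $\om_\lambda(x,y)+\om_\lambda(y,x)$ with $\lambda_2=0$ belong to pairwise different symmetric u.a.u.-products.
\end{theorem}

\begin{proof}
A shift of the numbering of the runs multiplies the two sums in \eqref{exotic} by $\zeta^{-1}$ and $\zeta$. So $\om_\lambda$ is well defined. A link which is contained in $u$ and lies in $x$ or in $y$ stays inside one run, and this gives \eqref{nat}.

Call an element of $\g$ cyclic if its values are invariant under rotation of words. By definition $\om_\lambda(x,y)$ is always cyclic. If $x$ or $y$ is cyclic, then $\om_\lambda(x,y)=0$, because $\sum_r\zeta^r=0$ for $n\ge2$. The same two statements hold for the symmetrized pairing. Hence every term in (P2) and (P3) is zero, and Corollary~\ref{one} provides the products. Words of order two have $n=1$, so the corresponding moments vanish.

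Let $u$ be alternating of length $2n$. Its runs are single legs, and $x,y$ can be chosen so that both sums in \eqref{exotic} equal $1$. So $\om_\lambda$ determines $\lambda_n$. For $n\ge3$ we have $\zeta\ne\zeta^{-1}$, and we can also arrange that $\sum_r\zeta^{-r}x_{\alpha_{r+1}\dots\alpha_{r+n}}=0$. Then $\om_\lambda(y,x)_u=0$, so the symmetrized pairing determines $\lambda_n$ as well.
\end{proof}

For instance, the bilinear part of $(\ph_1\odot\ph_2)(a\,b\,a'\,b')$ for the product of $\om_\lambda$ is
\[
\lambda_2\,\ph_1(aa'-a'a)\,\ph_2(bb'-b'b),\qquad a,a'\in A_1,\quad b,b'\in A_2 .
\]

\begin{remark}
In \cite{MS17} a product is called non-degenerate if some mixed moment is not identically zero. Theorem~\ref{wild} shows that the description of the case $d=m=1$ by five families requires the stronger assumption that a mixed moment of length two is not identically zero.

The construction in Theorem~\ref{lie} on a set of $n$ legs uses the pairing only on sets of at most $n$ legs. Hence two different products in Theorem~\ref{wild} can agree on all monomials up to any prescribed length. Taking direct sums and ignoring the faces gives the same phenomenon for all $d$ and $m$. In contrast, by Theorem~\ref{main}, a product with one face and a semisimple order-two algebra is determined by its moments of length at most four.
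\end{remark}

\begin{thebibliography}{FNW92}

\bibitem[AM13]{AM13} M.~Aguiar and S.~Mahajan. Hopf monoids in the category of species. \emph{Contemp. Math.}, 585:17--124, 2013. arXiv:1210.3120.

\bibitem[BGS02]{BGS02} A.~Ben Ghorbal and M.~Sch\"urmann. Non-commutative notions of stochastic independence. \emph{Math. Proc. Cambridge Philos. Soc.}, 133:531--561, 2002.

\bibitem[BLS96]{BLS96} M.~Bo\.zejko, M.~Leinert and R.~Speicher. Convolution and limit theorems for conditionally free random variables. \emph{Pacific J. Math.}, 175:357--388, 1996.

\bibitem[CEP22]{CEP22} I.~Chevyrev, K.~Ebrahimi-Fard and F.~Patras. Algebraic groups in non-commutative probability theory revisited. arXiv:2208.02585, 2022.

\bibitem[FM15]{FM15} R.~Friedrich and J.~McKay. Homogeneous Lie groups and quantum probability. arXiv:1506.07089, 2015.

\bibitem[FNW92]{FNW92} M.~Fannes, B.~Nachtergaele and R.~F. Werner. Finitely correlated states on quantum spin chains. \emph{Comm. Math. Phys.}, 144:443--490, 1992.

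\bibitem[GHU23]{GHU23} M.~Gerhold, T.~Hasebe and M.~Ulrich. Towards a classification of multi-faced independence: a representation-theoretic approach. \emph{J. Funct. Anal.}, 285:109907, 2023.

\bibitem[GL15]{GL15} M.~Gerhold and S.~Lachs. Classification and GNS-construction for general universal products. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 18:1550004, 2015.

\bibitem[GV24]{GV24} M.~Gerhold and P.~Var\v{s}o. Towards a classification of multi-faced independences: a combinatorial approach. \emph{Algebr. Comb.}, 7:679--711, 2024.

\bibitem[Has10]{Has10} T.~Hasebe. A three-state independence in non-commutative probability. arXiv:1009.1505.

\bibitem[Has11]{Has11} T.~Hasebe. Conditionally monotone independence I: Independence, additive convolutions and related convolutions. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 14:465--516, 2011.

\bibitem[Joy86]{Joy86} A.~Joyal. Foncteurs analytiques et esp\`eces de structures. In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, pages 126--159. Springer, 1986.

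\bibitem[Lac15]{Lac15} S.~Lachs. \emph{A new family of universal products and aspects of a non-positive quantum probability theory}. PhD thesis, Greifswald, 2015.

\bibitem[M{\l}o02]{Mlo02} W.~M{\l}otkowski. Operator-valued version of conditionally free product. \emph{Studia Math.}, 153:13--30, 2002.

\bibitem[MS17]{MS17} S.~Manzel and M.~Sch\"urmann. Non-commutative stochastic independence and cumulants. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 20:1750010, 2017. arXiv:1601.06779.

\bibitem[Mur02]{Mur02} N.~Muraki. The five independences as quasi-universal products. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 5:113--134, 2002.

\bibitem[Mur03]{Mur03} N.~Muraki. The five independences as natural products. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 6:337--371, 2003.

\bibitem[Spe97]{Spe97} R.~Speicher. On universal products. In \emph{Free probability theory}, Fields Inst. Commun. 12, pages 257--266. Amer. Math. Soc., 1997.

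\bibitem[Sto93]{Sto93} C.~R. Stover. The equivalence of certain categories of twisted Lie and Hopf algebras over a commutative ring. \emph{J. Pure Appl. Algebra}, 86:289--326, 1993.

\bibitem[Var21]{Var21} P.~Var\v{s}o. \emph{Studies on positive and symmetric two-faced universal products}. PhD thesis, Greifswald, 2021.

\bibitem[Voi14]{Voi14} D.-V. Voiculescu. Free probability for pairs of faces I. \emph{Comm. Math. Phys.}, 332:955--980, 2014.

\end{thebibliography}

\end{document}
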